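\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\OO{{\mathcal{O}}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\red{{\rm red}}

\begin{document}

\title[Nonvanishing for Q-divisors on surfaces]
{A short proof of the nonvanishing theorem for Q-divisors on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Chen and Zhang on the
non-vanishing of $H^0(K_X + \lceil L \rceil)$ or $H^0(K_X + 4L_\red)$ on a
relatively minimal surface. One inequality for round ups replaces their
enumeration of trees of rational curves.
\end{abstract}

\maketitle

\section{Introduction}

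All surfaces in this note are nonsingular and projective over ${\bf C}$. A
surface is relatively minimal if it contains no $(-1)$-curve. Our purpose is to
give a simple proof of the following effective non-vanishing theorem of
J.~A.~Chen, M.~Chen and D.-Q.~Zhang \cite[Theorem 1.2]{CCZ}.

\begin{theorem}\label{main}
Let $X$ be a relatively minimal surface and $L$ a ${\bf Q}$-divisor on $X$ such
that
\begin{itemize}
\item[{\rm (1)}] $L$ is nef and big,
\item[{\rm (2)}] $K_X + L$ is nef, and
\item[{\rm (3)}] $L$ is integral or effective.
\end{itemize}
Then $H^0(X, K_X + \lceil L \rceil) \ne 0$ or $H^0(X, K_X + 4L_\red) \ne 0$.
\end{theorem}

For integral $L$ this goes back to Kawamata \cite{Ka}; see also Ambro \cite{Am}.
For effective $L$, the only proof we know is the original one. It treats
irregular surfaces by vanishing theorems and the Fourier--Mukai transform, and
Hirzebruch surfaces by listing the possible supports of $L$. Its longest part
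\cite[\S\S 7--8]{CCZ} concerns a tree of rational curves on a minimal surface
with $p_g = q = 0$. There the trees with at most nine components are examined
shape by shape, using Zariski decompositions and determinants. Larger trees are
handled with the theory of elliptic fibrations.

We deduce Theorem \ref{main} from Theorems \ref{ruled} and \ref{nef} below. The
main tools are the Riemann--Roch theorem, Noether's formula and the Hodge index
theorem. When $K_X$ is nef, we replace $L$ by an effective ${\bf Q}$-divisor $P$
which meets each of its own components positively. The vanishing of
$H^0(X, K_X + 4L_\red)$ forces
$$\lceil tP \rceil \cdot C \le 1$$
for every component $C$ of $P$ and every $t$ in an explicit range (Lemma
\ref{key}). This inequality singles out one configuration, a divisor of type
$II^*$ together with a curve meeting it once. That configuration makes $K_X$
effective, which is a contradiction.

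\begin{remark}
(1) Several ideas are taken from \cite{CCZ}: the reduction to a rational tree,
the bound $\rho(X) \le 10$, the study of the tree from a component of largest
coefficient, and the special role of type $II^*$. No result of that paper is
used.

\noindent
(2) Lemmas \ref{genus} and \ref{key} adapt Laufer's computation sequences and
his rationality criterion \cite{La} to a configuration which is not negative
definite. Lemma \ref{genus} also follows from the chain-connectedness of round
ups of effective nef and big divisors; see Enokizono \cite[\S 3]{En}. Lemma
\ref{torsion} is a well-known elementary case of Nori's weak Lefschetz theorem
\cite{No}, which \cite{CCZ} uses in its place. The new part is the way Lemma
\ref{key} determines the tree.

\noindent
(3) The paper \cite{CCZ} contains further results which are not part of Theorem
\ref{main}, such as its Theorem 1.3 and the coefficient $3$ for surfaces of
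general type. We do not reprove these.
\end{remark}

\section{Some preparations}

Let $X$ be a surface. We write $\#D$ for the number of irreducible components of
a divisor $D$, and $\equiv$ for numerical equivalence. For an integral divisor
$Z > 0$ put $p_a(Z) = 1 + \frac12 Z \cdot (K_X + Z)$. Then
\begin{equation}\label{add}
p_a(Z + Z') = p_a(Z) + p_a(Z') + Z \cdot Z' - 1 .
\end{equation}
As $h^2(X, K_X + Z) = h^0(X, -Z) = 0$, the Riemann--Roch theorem gives
\begin{equation}\label{RR}
h^0(X, K_X + Z) \ge p_a(Z) + p_g(X) - q(X).
\end{equation}
If $D = \sum_{i=1}^n D_i$ is reduced and connected, with components $D_i$, then
\begin{equation}\label{reduced}
p_a(D) = \sum_i p_a(D_i) + \sum_{i<j} D_i \cdot D_j - (n-1)
\ge \sum_i p_a(D_i) \ge 0 .
\end{equation}
So $p_a(D) = 0$ exactly when the $D_i$ are smooth rational curves, $D$ has simple
normal crossings, and its dual graph is a tree. We then call $D$ a \emph{rational
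tree}. A rational tree is simply connected.

\begin{lemma}\label{choice}
Let $L$ be an effective ${\bf Q}$-divisor with $L^2 > 0$. Then there is an
effective ${\bf Q}$-divisor $P$, with $D := P_\red \le L_\red$, such that
\begin{itemize}
\item[{\rm (1)}] $D$ is connected and $\#D \le \rho(X)$,
\item[{\rm (2)}] $P \cdot C > 0$ for every component $C$ of $D$, and
\item[{\rm (3)}] the coefficients $p(C)$ of the components $C$ in $P$ are
pairwise distinct, and the largest is $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the effective ${\bf Q}$-divisors $Q$ with $Q^2 > 0$ and
$Q_\red \le L_\red$, take one with the fewest components, and let $D = Q_\red$.
The part of $Q$ on some connected component of $D$ has positive square, so $D$ is
connected. If $R \equiv 0$ were a nonzero ${\bf Q}$-divisor supported in $D$, then
$Q - sR$ would be effective with fewer components for a suitable $s \in {\bf Q}$.
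So the components of $D$ are numerically independent, and (1) holds.

The largest eigenvalue $\mu$ of the intersection matrix of $D$ is positive. After
adding a large multiple of the identity, this matrix is non-negative and
irreducible. By the Perron--Frobenius theorem, $\mu$ has an eigenvector $(p(C))$
with positive entries. The ${\bf R}$-divisor $P = \sum p(C)\, C$ satisfies
$P \cdot C = \mu\, p(C) > 0$. Since (2) is an open condition, we may perturb the
$p(C)$ to distinct positive rational numbers, and then divide by the largest.
\end{proof}

In the next two lemmas, $P$ and $D$ are as in Lemma \ref{choice}.

\begin{lemma}\label{genus}
We have $p_a(\lceil tP \rceil) \ge 0$ for every $t > 0$.
\end{lemma}

\begin{proof}
Let $Z = \sum z(C)\, C$ be an integral divisor with
$D \le Z \le \lceil tP \rceil$ and $Z \ne \lceil tP \rceil$. Choose a component
$C$ for which $s = z(C)/p(C)$ is smallest. Then $s < t$, so
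$Z + C \le \lceil tP \rceil$. The divisor $Z - sP$ is effective and does not
contain $C$, so $Z \cdot C \ge sP \cdot C > 0$. Hence $p_a(Z + C) \ge p_a(Z)$ by
\eqref{add}. Starting from $Z = D$ and repeating this step, we get
$p_a(\lceil tP \rceil) \ge p_a(D) \ge 0$.
\end{proof}

\begin{lemma}\label{torsion}
Suppose that $q(X) = 0$ and that $D$ is a rational tree. Then every integral
divisor $T \equiv 0$ is linearly equivalent to $0$.
\end{lemma}

\begin{proof}
The class of $T$ in $H^2(X, {\bf Z})$ is torsion. Since $q(X) = 0$, it follows
that $T$ has finite order $m$ in $\Pic(X)$. So $T$ defines a connected \'etale
cover $Y \to X$ of degree $m$. As $D$ is simply connected, its preimage consists
of $m$ disjoint copies of $D$. Each carries a copy of $P$, of self intersection
$P^2 > 0$. The Hodge index theorem on $Y$ gives $m = 1$.
\end{proof}

\section{Surfaces with negative $\kappa$}

This section settles the case $\kappa(X) = -\infty$, where condition (3) of
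Theorem \ref{main} is not needed.

\begin{theorem}\label{ruled}
Let $X$ be ${\bf P}^2$ or a ${\bf P}^1$-bundle over a curve of genus $g \ge 0$.
Let $L$ be a nef and big ${\bf Q}$-divisor with $K_X + L$ nef. Then
$H^0(X, K_X + \lceil L \rceil) \ne 0$.
\end{theorem}

\begin{proof}
On ${\bf P}^2$ we have $\deg(K_X + \lceil L \rceil) \ge \deg (K_X + L) \ge 0$.

Let $X$ be a ${\bf P}^1$-bundle with fibre $F$, and let $S$ be a section of
minimal self intersection $-e$. We use the following facts from
\cite[Ch.~V, \S 2, in particular 2.11, 2.20, 2.21]{Ha}. The classes of $S$ and $F$
generate the numerical classes, $\chi(\OO_X) = 1 - g$, and
$K_X \equiv -2S + (2g-2-e)F$. An irreducible curve $C \equiv aS + bF$ other than
$S$ has $b \ge ae/2$. Put $H = S + \frac e2 F$. Then
$$H^2 = 0, \qquad H \cdot F = 1, \qquad H \cdot S = -e/2, \qquad
K_X \equiv -2H + (2g-2)F,$$
and $H \cdot C \ge 0$ for every irreducible curve $C \ne S$.

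Let $x = \lceil L \rceil \cdot F$ and $y = \lceil L \rceil \cdot H$, so that
$\lceil L \rceil \equiv xH + yF$. From $(K_X + L) \cdot F \ge 0$ we get
$x \ge L \cdot F \ge 2$. Thus $H^0(X, -\lceil L \rceil) = 0$, and the
Riemann--Roch theorem gives
$$h^0(X, K_X + \lceil L \rceil) \ge \chi(K_X + \lceil L \rceil)
= (x-1)(y + g - 1).$$

It remains to see that $y > 1 - g$. Let $h = L \cdot H$. It is positive because
$L^2 = 2h\,(L \cdot F)$. Since $H$ is nef for $e \le 0$ and effective for $e > 0$,
we have $(K_X + L) \cdot H \ge 0$, that is, $h/2 \ge 1 - g$. If $e \le 0$, then
$y \ge h > h/2$. If $e > 0$, then $h = L \cdot S + \frac e2 L \cdot F \ge e$. As
$S$ has coefficient less than $1$ in $\lceil L \rceil - L$, we again get
$y > h - e/2 \ge h/2$.
\end{proof}

\section{Preparations for surfaces with $\kappa \ge 0$}\label{prep}

In this section we study a hypothetical counterexample. We assume:
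\begin{equation}\label{assume}
K_X \text{ is nef}, \qquad L \ge 0, \qquad L^2 > 0, \qquad
H^0(X, K_X + 4L_\red) = 0 .
\end{equation}
Fix $P$ and $D$ as in Lemma \ref{choice}, and let $C_0$ be the component with
$p(C_0) = 1$. By adjunction, every smooth rational curve on $X$ has self
intersection at most $-2$.

\begin{lemma}\label{tree}
We have $p_g(X) = q(X) = 0$, and $p_a(Z) \le 0$ for every integral divisor $Z$
with $0 < Z \le 4D$. Moreover, $D$ is a rational tree and $\#D \le 10$.
\end{lemma}

\begin{proof}
By \eqref{assume} and \eqref{RR}, we have $p_g(X) = 0$ and $p_a(Z) \le q(X)$ for
$0 < Z \le 4D$. Noether's formula gives
$$\#D \le \rho(X) \le b_2(X) = 10 - 8q(X) - K_X^2 \le 10 - 8q(X).$$
In view of \eqref{reduced}, we only have to exclude $q(X) = 1$, in which case
$\#D \le 2$.

Note that $D \cdot C_0 \ge P \cdot C_0 > 0$, because $D - P$ is effective and does
not contain $C_0$. If $p_a(C_0) \ge 1$, then $p_a(D + C_0) \ge 2$ by \eqref{add}
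and \eqref{reduced}. If $p_a(C_0) = 0$, then $C_0^2 \le -2$, so $D = C_0 + C$ for
an irreducible curve $C$ with $C_0 \cdot C \ge 3$, and $p_a(D) \ge 2$. Both
contradict $p_a(Z) \le q(X)$.
\end{proof}

Here is the inequality on which the proof rests.

\begin{lemma}\label{key}
Let $C$ be a component of $D$. If $0 < t \le 4$ and $t\,p(C) \le 3$, then
$\lceil tP \rceil \cdot C \le 1$.
\end{lemma}

\begin{proof}
We have $\lceil tP \rceil + C \le 4D$. By Lemma \ref{tree}, \eqref{add} and Lemma
\ref{genus},
\[
0 \ge p_a(\lceil tP \rceil + C)
= p_a(\lceil tP \rceil) + \lceil tP \rceil \cdot C - 1
\ge \lceil tP \rceil \cdot C - 1 . \qedhere
\]
\end{proof}

\begin{definition}
We identify $D$ with its dual graph. The \emph{neighbours} of a component $C$ are
the other components which meet it. We call $C$ a \emph{tip} if it has exactly
one neighbour, and a \emph{peak} if $p(C') < p(C)$ for all its neighbours $C'$. We
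put $b(C) = -C^2 \ge 2$.
\end{definition}

In this notation, the condition $P \cdot C > 0$ reads
\begin{equation}\label{pos}
b(C)\,p(C) < \sum_{C' \text{ neighbour of } C} p(C').
\end{equation}
In particular, the coefficient of a tip is less than half that of its neighbour.
The next three lemmas come from Lemma \ref{key} with $t = 1$, with $t = 1/p(C)$,
and with $t = 2, 3$ respectively.

\begin{lemma}\label{peak}
Let $C$ be a peak with neighbours $N_j$, and put $\delta_j = 1 - p(N_j)/p(C) > 0$.
\begin{itemize}
\item[{\rm (1)}] We have $D \cdot C = 1$ and $\sum \delta_j < 1$.
\item[{\rm (2)}] $C$ has $b(C) + 1 \ge 3$ neighbours, and at most one of them is
a tip. Hence, if one edge at $C$ is deleted from $D$, the part containing $C$ has
at least four vertices.
\end{itemize}
\end{lemma}

\begin{proof}
We have $0 < (P \cdot C)/p(C) = D \cdot C - \sum \delta_j$, while
$D \cdot C = \lceil P \rceil \cdot C \le 1$. This gives (1). The number of
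neighbours is $D \cdot C + b(C)$, and a tip $N_j$ has $\delta_j > 1/2$. So (2)
follows from (1).
\end{proof}

\begin{lemma}\label{convex}
Let $C'$, $C''$ be distinct neighbours of $C$, with $p(C') > p(C) \ge 1/4$. Then
$p(C') + p(C'') > 2p(C)$. If also $p(C'') > p(C)$, then $p(C') + p(C'') > 3p(C)$.
\end{lemma}

\begin{proof}
Let $t = 1/p(C)$. Lemma \ref{key} and $P \cdot C > 0$ give
$(\lceil tP \rceil - tP) \cdot C < 1$. The divisor $\lceil tP \rceil - tP$ is
effective and does not contain $C$, so its coefficients at $C'$ and $C''$ add up
to less than $1$. In other words,
$$t\,p(C') + t\,p(C'') > \lceil t\,p(C') \rceil + \lceil t\,p(C'') \rceil - 1 .$$
The right hand side is at least $2$, and at least $3$ if $p(C'') > p(C)$.
\end{proof}

\begin{lemma}\label{start}
$C_0$ has a neighbour $C_1$ with $p(C_1) > 5/6$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{peak} to the peak $C_0$, numbering its neighbours so that
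$\delta_1 \ge \delta_2 \ge \delta_3 \ge \cdots$. For $k = 2, 3$, Lemma \ref{key}
gives
$$1 \ge \lceil kP \rceil \cdot C_0
= kD \cdot C_0 - \sum_j \lfloor k\delta_j \rfloor
= k - \sum_j \lfloor k\delta_j \rfloor .$$
For $k = 2$ this says that $\delta_1 \ge 1/2$. For $k = 3$ it says that
$\delta_1 \ge 2/3$ or $\delta_2 \ge 1/3$. Now use $\sum \delta_j < 1$. In the first
case $2\delta_3 \le \delta_2 + \delta_3 < 1/3$, and in the second
$\delta_3 < 1 - 1/2 - 1/3$. So $\delta_3 < 1/6$, and we take $C_1 = N_3$.
\end{proof}

\section{Surfaces of Kodaira dimension 0, 1 or 2}

We can now treat all surfaces with nef canonical divisor at once.

\begin{theorem}\label{nef}
Let $X$ be a surface with $K_X$ nef.
\begin{itemize}
\item[{\rm (1)}] If $L$ is a nef and big integral divisor, then
$H^0(X, K_X + L) \ne 0$.
\item[{\rm (2)}] If $L$ is an effective ${\bf Q}$-divisor with $L^2 > 0$, then
$H^0(X, K_X + 4L_\red) \ne 0$.
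\end{itemize}
\end{theorem}

\begin{proof}
(1) A surface which is not ruled has $\chi(\OO_X) \ge 0$
\cite[Theorem X.4]{Be}. As $H^0(X, -L) = 0$, we get
$h^0(X, K_X + L) \ge \chi(\OO_X) + \frac12 L \cdot (K_X + L) > 0$.

(2) Suppose not. Then \eqref{assume} holds, and we use the notation of Section
\ref{prep}.

\medskip\noindent
\emph{Step 1. The shape of $D$.}
Delete the edge between $C_0$ and $C_1$, and let $\Delta$ be the part of $D$
containing $C_1$. The other part has at least four vertices by Lemma \ref{peak},
so $\#\Delta \le 6$. Extend $C_0, C_1$ as far as possible to a path
$C_0, C_1, \dots, C_m$ along which the coefficients $p_i = p(C_i)$ decrease. Then
$C_1, \dots, C_m$ lie in $\Delta$, so $m \le 6$. We claim that
\begin{equation}\label{slow}
p_{i-1} - p_i < \frac16 \quad \text{and} \quad p_i > 1 - \frac i6
\qquad (1 \le i \le \min\{m, 5\}).
\end{equation}
For $i = 1$ this is Lemma \ref{start}. If it holds for some $i < \min\{m, 5\}$,
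then $p_i > 1/3$, and Lemma \ref{convex} gives $p_i - p_{i+1} < p_{i-1} - p_i$. So
it holds for $i + 1$.

Suppose that $m \le 5$. By \eqref{slow} we have $p_m > 1/6 > p_{m-1} - p_m$, so
$p_m > p_{m-1}/2$ and $C_m$ is not a tip. Let $C' \ne C_{m-1}$ be a neighbour of
$C_m$. Since the path cannot be extended, $p(C') > p_m$. Starting from $C'$ and
moving to a neighbour of larger coefficient as long as there is one, we reach a
peak $E$, possibly $C'$ itself. Delete the last edge of the path
$C_0, \dots, C_m, C', \dots, E$ from $D$. The part containing $E$ lies in $\Delta$
and contains none of $C_1, \dots, C_m$. It has at least four vertices by Lemma
\ref{peak}. Hence $m \le 2$, and $p_m > 2/3$ by \eqref{slow}. But then Lemma
\ref{convex} gives $2 \ge p_{m-1} + p(C') > 3p_m > 2$, which is absurd.

So $m = 6$, and $\Delta$ is the chain $C_1 + \dots + C_6$. The part containing
$C_0$ then has exactly four vertices. By Lemma \ref{peak} (2), the graph of $D$ is
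$$
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccccc}
 & & & & A \\
 & & & & | \\
B_2 & - & B_1 & - & C_0 & - & C_1 & - & C_2 & - & C_3 & - & C_4 & - & C_5 & - & C_6 .
\end{array}
$$

\medskip\noindent
\emph{Step 2. All components other than $C_6$ are $(-2)$-curves.}
Lemma \ref{peak} (2) gives $b(C_0) = 2$. For $1 \le i \le 5$, \eqref{pos} and
\eqref{slow} give
$$b(C_i)\,p_i < p_{i-1} + p_{i+1} < 2p_i + 1/6 < 3p_i ,$$
so $b(C_i) = 2$.

Put $p_7 = 0$. By \eqref{pos}, the seven differences $p_{i-1} - p_i$
($1 \le i \le 7$) are strictly decreasing. Their sum is $1$, so $p_1 < 6/7$. Now
\eqref{pos}, applied to $C_0$, to $A$, and to $B_1$ and $B_2$, yields
$$p(A) + p(B_1) > \frac87, \qquad p(A) < \frac{1}{b(A)}, \qquad
p(B_1) < \frac{1}{b(B_1) - 1/b(B_2)} .$$
If $b(A) \ge 3$, then $p(A) + p(B_1) < 1/3 + 2/3$. If $b(B_1) \ge 3$ or
$b(B_2) \ge 3$, then $p(A) + p(B_1) < 1/2 + 3/5$. Both bounds are less than $8/7$.
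Hence $b(A) = b(B_1) = b(B_2) = 2$.

\medskip\noindent
\emph{Step 3. The contradiction.}
Consider the divisor of type $II^*$
$$F = 3A + 2B_2 + 4B_1 + 6C_0 + 5C_1 + 4C_2 + 3C_3 + 2C_4 + C_5 .$$
By Step 2, both $F$ and $K_X$ have intersection number $0$ with every component
of $F$. So $F^2 = K_X \cdot F = 0$, while $F \cdot C_6 = 1$. Let
$\lambda = K_X \cdot C_6$, a non-negative integer, and let $T = K_X - \lambda F$.
Then
$$T \cdot F = T \cdot C_6 = 0, \qquad T^2 = K_X^2 \ge 0 .$$
Since $(nF + C_6)^2 > 0$ for large $n$, the Hodge index theorem gives
$T \equiv 0$. By Lemma \ref{torsion}, $K_X \sim \lambda F \ge 0$. This contradicts
$p_g(X) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A relatively minimal surface is ${\bf P}^2$, or is a ${\bf P}^1$-bundle over a
curve, or has nef canonical divisor (see \cite{Be}). Apply Theorem \ref{ruled} in
the first two cases and Theorem \ref{nef} in the third.
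\end{proof}

\begin{remark}
When $K_X \equiv 0$, the coefficient $4$ in Theorem \ref{nef} (2) can be replaced
by $1$, as in \cite[Theorem 4.1]{CCZ}. Indeed, suppose that
$H^0(X, K_X + L_\red) = 0$, and take $P$ and $D$ as in Lemma \ref{choice}. Then
$p_g(X) = 0$, so $X$ is an Enriques or a bielliptic surface, and $p_a(D) \le q(X)$
by \eqref{RR}. In the first case $D$ is a rational tree, and Lemma \ref{torsion}
gives the contradiction $K_X \sim 0$. In the second case $X$ is covered by an
abelian surface, so every effective divisor is nef. Then $D^2 \ge P^2 > 0$, which
contradicts $p_a(D) \le q(X) = 1$. Thus the first alternative of Theorem
\ref{main} holds whenever $\kappa(X) \le 0$.
\end{remark}

\begin{thebibliography}{CCZ}

\bibitem[Am]{Am} F. Ambro, \emph{Ladders on Fano varieties}, J. Math. Sci. (New
York) \textbf{94} (1999), 1126--1135.

\bibitem[Be]{Be} A. Beauville, \emph{Complex Algebraic Surfaces}, 2nd ed., London
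Math. Soc. Student Texts \textbf{34}, Cambridge Univ. Press, 1996.

\bibitem[CCZ]{CCZ} J. A. Chen, M. Chen and D.-Q. Zhang, \emph{A nonvanishing
theorem for Q-divisors}, arXiv:math/0504314 (2005).

\bibitem[En]{En} M. Enokizono, \emph{Vanishing theorems and adjoint linear
systems on normal surfaces in positive characteristic}, Pacific J. Math.
\textbf{324} (2023), no. 1; arXiv:2104.00197.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in
Math. \textbf{52}, Springer, 1977.

\bibitem[Ka]{Ka} Y. Kawamata, \emph{On effective non-vanishing and
base-point-freeness}, Asian J. Math. \textbf{4} (2000), 173--181.

\bibitem[La]{La} H. B. Laufer, \emph{On rational singularities}, Amer. J. Math.
\textbf{94} (1972), 597--608.

\bibitem[No]{No} M. V. Nori, \emph{Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\end{thebibliography}

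\end{document}
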